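# Firing rates of leaky integrate-and-fire models without a sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak, Nawrocki and Signerska-Rynkowska proved that the leaky integrate-and-fire model $\dot x=-\sigma x+f(t)$ has a firing rate and an almost periodic displacement map when $f$ is Stepanov almost periodic and $\operatorname{ess\,inf}f>\sigma$. We prove that the firing rate exists with no sign condition. This holds for all Besicovitch almost periodic inputs, for all uniquely ergodic inputs, and for nonlinear leaks. We find the exact modulus of continuity of the rate as a function of the input. We also give a necessary and sufficient condition for the displacement to be almost periodic.

## 1. The problem and previous results

The leaky integrate-and-fire (LIF) model is
$$\dot x=-\sigma x+f(t),\qquad f\in L^1_{\rm loc}(\mathbb R), \tag{1}$$
where $x$ is reset to $0$ whenever it reaches $1$. Each reset is a *spike*. Unless stated otherwise, $\sigma>0$.

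Let $\Phi(t)\in(t,\infty]$ be the first spike time of the trajectory starting from $x(t)=0$. This is the *firing map*, and $\Psi(t)=\Phi(t)-t$ is its *displacement*. For a trajectory starting at time $s$, let $N(t)$ count the spikes in $(s,t]$. The *firing rate* is $\lim_{T\to\infty}N(s+T)/T$. If this limit exists, $x(s)=0$, and there are infinitely many spikes, then it equals $\lim n/\Phi^n(s)$, the rate as defined in [KNS].

The Bohr, Stepanov, Weyl and Besicovitch almost periodic (a.p.) functions are the limits of trigonometric polynomials in the respective seminorms
$$\sup|h|,\qquad \sup_s\int_s^{s+1}|h|,\qquad \lim_{T\to\infty}\sup_s\frac1T\int_s^{s+T}|h|,\qquad \limsup_{T\to\infty}\frac1T\int_0^T|h| .$$
Each class contains the preceding one. A measurable $g$ is *$\mu$-a.p.* if, for every $\varepsilon>0$, there is a relatively dense set of $\tau$ with
$$\sup_s\big|\{t\in[s,s+1]:|g(t+\tau)-g(t)|\ge\varepsilon\}\big|\le\varepsilon .$$
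We write $g_\tau=g(\tau+\cdot)$.

The result we improve is the following.

**Theorem** ([KNS, Theorems 4.18 and 6.14]). *Let $\sigma\ge0$, and let $f$ be Stepanov a.p. with $\operatorname{ess\,inf}f>\sigma$. Then $\Psi$ is Bohr a.p., and the firing rate exists and is independent of the initial time.*

The statement about the rate is deduced there from the rotation theory of Kwapisz [K]. The other results closest to ours are these.

* For periodic forcing of leaky models, the rate exists without a sign condition (Brette [B]).
* For $\sigma=0$ and a.p. $f$, the rate is the positive part of the mean of $f$ ([B], Marzantowicz–Signerska [MS]).
* For bounded ergodic forcing of leaky models, Jäger [J, Theorem 1.1] obtains the rate for *almost every* input. This says nothing about a prescribed input.
* For uniquely ergodic forcing, Jäger [J, Theorem 1.2(b)] obtains the rate for *every* input, provided the vector field is strictly positive at the reset and at the threshold. This result does not need a leak. He notes that without positivity the flow can be discontinuous, and that this obstructs further conclusions in the uniquely ergodic case.
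* For cocycles of Lipschitz circle homeomorphisms, the rotation number is log-Hölder in a parameter (Gorodetski–Kleptsyn [GK]). This does not cover (1), whose dynamics is discontinuous when a trajectory touches the threshold tangentially.

## 2. New results

### Existence of the rate

We treat a more general model than (1). Let $Y$ be a nonempty subset of a separable Banach space $(\mathcal B,|\cdot|)$. Consider
$$\dot x=F(x,u(t)),\qquad u\in L^1_{\rm loc}(\mathbb R;Y), \tag{2}$$
with the same reset rule. We assume that $F:(-\infty,1]\times Y\to\mathbb R$ satisfies, for some $\sigma,\kappa,C>0$:

* **(F1)** $0\le F(x,y)-F(x',y)\le\sigma(x'-x)$ for $x\le x'$;
* **(F2)** $|F(x,y)-F(x,y')|\le|y-y'|$;
* **(F3)** $F(x,y)\ge\kappa|x|-C-|y|$.

Model (1) is the case $Y=\mathbb R$ and $F(x,y)=y-\sigma x$, with $\kappa=\sigma$ and $C=2\sigma$.

Call $u\in L^1_{\rm loc}(\mathbb R;\mathcal B)$ *averageable* if, for every $L>0$ and every Lipschitz $\phi:L^1([0,L];\mathcal B)\to\mathbb R$, the finite limit
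$$M(\phi)=\lim_{T\to\infty}\frac1T\int_s^{s+T}\phi(u_t)\,dt$$
exists. Here $u_t$ is restricted to $[0,L]$, and the limit is automatically independent of $s$. Call $u$ *uniformly averageable* if each such limit is uniform in $s\in\mathbb R$.

**Theorem A.** *Assume (F1)–(F3) and let $u$ be averageable. There is $\rho(u)\in[0,\infty)$ such that*
$$N(s+T)/T\to\rho(u)$$
*for every initial time $s$ and initial value $\xi<1$. If $u$ is uniformly averageable, the convergence is uniform for $s\in\mathbb R$ and $\xi$ in bounded sets. In particular:*

*(a) Model (1) has a firing rate, independent of the initial data, for every Besicovitch a.p. input. For Weyl a.p. inputs, and hence for Stepanov a.p. inputs, the convergence is uniform.*

*(b) Let $\theta\mapsto\theta\cdot t$ be a continuous uniquely ergodic flow on a compact metric space $\Theta$, and let $x_-\le0$. Let $g:\Theta\times[x_-,1]\to\mathbb R$ be continuous, nonincreasing and uniformly Lipschitz in $x$, with $g(\theta,x_-)\ge0$. For the model $\dot x=g(\theta\cdot t,x)$, the ratio $N(T)/T$ converges to a constant, uniformly in $(\theta,\xi)\in\Theta\times[x_-,1)$.*

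The condition at $x_-$ only makes the state space invariant, and is also assumed in [J]. Thus (b) removes the obstruction noted there.

### The exact modulus of continuity

For $p<\infty$ put $[h]_p=\limsup_{T\to\infty}\big(\frac1T\int_0^T|h|^p\big)^{1/p}$, and put $[h]_\infty=\operatorname{ess\,sup}|h|$. With $1/p+1/q=1$, let
$$E(T)=\|e^{\sigma t}\|_{L^q(0,T)},\qquad c_p(r)=r^{1/p}/E(1/r).$$
Then $c_p$ is an increasing homeomorphism of $(0,\infty)$. Let $\omega_p$ be its inverse, extended continuously to $[0,\infty]$. Writing $W$ for Lambert's function, we have
$$\omega_\infty(\delta)=\frac{\sigma}{\log(1+\sigma/\delta)},\qquad \omega_1(\delta)=\frac{\sigma}{W(\sigma/\delta)} .$$

**Theorem B.** *Assume (F1)–(F3). For averageable $u,\tilde u$ and $1\le p\le\infty$,*
$$|\rho(\tilde u)-\rho(u)|\le\omega_p\big([\tilde u-u]_p\big).$$
*For every $p$ and every $\delta>0$, the value $\omega_p(\delta)$ is best possible, already for (1) with periodic inputs.*

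It is asked in [KNS, Section 6] how the rate is related to the mean of the input. We find the range of possible rates, up to its endpoints.

**Corollary.** *In (1), let $f\ge\sigma$ be Besicovitch a.p. with mean $m>\sigma$. Then*
$$m-\sigma\le\rho(f)\le\frac{\sigma}{W\big(\sigma/(m-\sigma)\big)} .$$
*Every value strictly between these bounds is attained by a periodic $f$ with mean $m$ and $\inf f>\sigma$.*

### The displacement map

The remaining results concern (1). They involve the potential without resets,
$$V(t)=\int_{-\infty}^te^{-\sigma(t-v)}f(v)\,dv,$$
and the condition
$$\gamma(\delta):=\inf_t\int_t^{t+\delta}(f-\sigma)>0\quad\text{for every }\delta>0. \tag{P}$$

**Theorem C.** *Let $f$ be Stepanov a.p.*

*(a) The following are equivalent: $\Psi$ is everywhere finite; $\Psi$ is bounded; $\rho(f)>0$; $\sup V>1$.*

*(b) $\Psi$ is Bohr a.p. if and only if (P) holds. The "if" part also holds for $\sigma=0$.*

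*(c) Suppose that $\sup V>1$ and that no $L^1_{\rm loc}$-limit of translates of $f$ vanishes on a set of positive measure. Then $\Psi$ is Stepanov a.p.*

For example, let $f$ be a nonconstant trigonometric polynomial with $\sup V>1$. The limits of its translates form a compact family of nonconstant trigonometric polynomials. Hence $\Psi$ is always Stepanov a.p., and it is Bohr a.p. exactly when $\inf f\ge\sigma$.

The last theorem assumes no almost periodicity of $f$. It uses the condition
$$\sup_t\int_t^{t+\delta}|f|\to0\quad\text{as }\delta\to0, \tag{U}$$
which appears in [KNS, Theorem 4.11].

**Theorem D.** *Let $f$ satisfy (U).*

*(a) $\Psi$ is Bohr a.p. if and only if $V$ is Bohr a.p. and (P) holds.*

*(b) Suppose that $f\ge\sigma$ a.e. and that $f$ is not a.e. equal to $\sigma$. The following are equivalent: $\Psi$ is finite and $\mu$-a.p.; $\Psi$ is bounded and Stepanov a.p.; $V$ is Bohr a.p.*

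[KNS, Remark 4.24] asks which $\mu$-a.p. inputs have $\mu$-a.p. displacement. Part (b) answers this when $\sigma>0$, $f\ge\sigma$ and (U) holds. We do not settle that question outside these hypotheses.

## 3. Comparing spike counts

We take trajectories of (2) to be right-continuous, so $x<1$ at all times. By (F2), after enlarging $C$ we have $|F(0,y)|\le C+|y|$. Put $b(t)=C+|u(t)|$. Carathéodory's theorem gives existence and uniqueness between spikes.

At a spike the jumps of $x$ and $N$ cancel. Thus $x+N$ and $x^++N$ are absolutely continuous on any compact interval containing finitely many spikes. Their derivatives are $F(x,u)$ and $F(x,u)\mathbf 1_{x>0}$, and the latter is at most $b$ by (F1). Therefore
$$N(t)\le1+\int_s^tb. \tag{3}$$
In particular, spikes cannot accumulate. Integrating (F3) gives
$$\kappa\int_s^t|x|\le\int_s^tb+x(t)+N(t)-\xi\le2+|\xi|+2\int_s^tb. \tag{4}$$

The next lemma shows that gaining spikes over another trajectory costs a definite amount of input, even at tangencies. The lift $x+N$, and a bounded difference of counts for equal inputs, appear in [J]. The device of following the first times at which one orbit gains successive full turns is used for circle homeomorphisms in [GK].

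**Lemma 1.** *Let $(x,N)$ and $(\tilde x,\tilde N)$ start at time $s$ from $\xi$ and $\tilde\xi$, with inputs $u$ and $\tilde u$. Put $h=|\tilde u-u|$ and $k_0=\lceil(\tilde\xi-\xi)^+\rceil$. Suppose that*
$$\tilde N(T)-N(T)\ge k_0+n+1$$
*for an integer $n\ge1$. Then there are $s\le\tau_0<\dots<\tau_n\le T$ such that*
$$\int_{\tau_{j-1}}^{\tau_j}h(t)\,e^{\sigma(t-\tau_{j-1})}\,dt\ge1\qquad(1\le j\le n). \tag{5}$$

*Proof.* Let $D=\tilde N-N$ and $d=D+\tilde x-x$. The function $d$ is absolutely continuous, $d(s)\le k_0$, and $D(s)=0$. We claim that for every integer $k\ge0$,
$$d\le k\text{ on }[s,t]\quad\Longrightarrow\quad D\le k\text{ on }[s,t]. \tag{6}$$
Indeed, $D$ changes by jumps of size one. If $t'$ is the first time at which $D=k+1$, then $\tilde x$ spikes at $t'$. So $\tilde x(t')=0$, and $d(t')=k+1-x(t')>k$. This proves (6).

By (6), $d$ exceeds $k_0+n$ somewhere in $[s,T]$. For $0\le j\le n$, let $\tau_j$ be the first time at which $d=k_0+j$.

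Fix $j\ge1$, and put $k=k_0+j$ and $w=k-d$. On $[\tau_{j-1},\tau_j]$ we have $w\ge0$, and (6) gives $x-\tilde x=D-d\le w$. By (F1) and (F2), almost everywhere on this interval,
$$-\dot w=F(\tilde x,\tilde u)-F(x,u)\le h+\sigma(x-\tilde x)^+\le h+\sigma w .$$
Multiply by $e^{\sigma(t-\tau_{j-1})}$ and integrate. Since $w(\tau_{j-1})=1$ and $w(\tau_j)=0$, this gives (5). ∎

For equal inputs (5) is impossible. Hence in that case
$$|\tilde N(t)-N(t)|\le|\tilde\xi-\xi|+2\qquad(t\ge s). \tag{7}$$

For $v\in L^1([0,L];Y)$, let $n_L(v)$ be the number of spikes in $(0,L]$ with input $v$ and $x(0)=0$. This functional is in general discontinuous, but it lies within distance one of a Lipschitz functional.

**Lemma 2.** *For each $L>0$ there is a Lipschitz $\phi_L:L^1([0,L];\mathcal B)\to\mathbb R$ with $n_L-1\le\phi_L\le n_L$ on $L^1([0,L];Y)$.*

*Proof.* Apply Lemma 1 with $k_0=0$ and sum (5). For $Y$-valued $v,v'$ this gives
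$$n_L(v)-n_L(v')\le1+e^{\sigma L}\|v-v'\|_{L^1}. \tag{8}$$
Define the inf-convolution
$$\phi_L(v)=\inf_{v'\in L^1([0,L];Y)}\big\{n_L(v')+e^{\sigma L}\|v-v'\|_{L^1}\big\}.$$
It is finite and $e^{\sigma L}$-Lipschitz. Taking $v'=v$ gives the upper bound, and (8) gives the lower bound. ∎

## 4. Proof of Theorem A

Let $\bar b=C+M(\|\cdot\|_{L^1[0,1]})$. Since
$$\int_s^{s+T}|u|\le\int_{s-1}^{s+T}\|u_t\|_{L^1[0,1]}\,dt,$$
inequality (4) yields
$$\limsup_{T\to\infty}\frac1T\int_s^{s+T}|x|\le\frac{2\bar b}{\kappa}. \tag{9}$$

Fix $L>0$. For $t\ge s$, compare the trajectory with the one restarted from $0$ at time $t$. By (7) and Lemma 2,
$$|N(t+L)-N(t)-\phi_L(u_t)|\le|x(t)|+3. \tag{10}$$
Put
$$I(T)=\int_s^{s+T}\big(N(t+L)-N(t)\big)\,dt=\int_{s+T}^{s+T+L}N-\int_s^{s+L}N .$$
Because $N$ is nonnegative and nondecreasing, for $T\ge L$ we have
$$\frac{I(T-L)}L\le N(s+T)\le\frac{I(T)}L+N(s+L).$$
Integrate (10) and use (9). With $K=3+2\bar b/\kappa$, we obtain
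$$\limsup_{T\to\infty}\left|\frac{N(s+T)}T-\frac{M(\phi_L)}L\right|\le\frac KL. \tag{11}$$

The constant $K$ does not depend on $L$. Applying (11) to two values of $L$ shows that $M(\phi_L)/L$ is Cauchy as $L\to\infty$. Its limit $\rho(u)$ does not depend on $s$ or $\xi$. Letting $L\to\infty$ in (11) gives $N(s+T)/T\to\rho(u)$.

If $u$ is uniformly averageable, then $\sup_s\int_s^{s+L}|u|<\infty$. By (3), $N(s+L)$ is then bounded uniformly in $s$ and $\xi$. So (9) and (11) hold with a supremum over $s$ and bounded $\xi$ inside the $\limsup$. This gives uniform convergence.

**Proof of (a).** If $v$ is a trigonometric polynomial and $\phi$ is Lipschitz, then $t\mapsto\phi(v_t)$ is Bohr a.p. It therefore has a mean, uniformly in the starting point. Moreover,
$$\int_s^{s+T}|\phi(f_t)-\phi(v_t)|\,dt\le L\operatorname{Lip}(\phi)\int_s^{s+T+L}|f-v| .$$
Hence Besicovitch limits of trigonometric polynomials are averageable, and Weyl limits are uniformly averageable.

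**Proof of (b).** Let $\sigma>0$ be a Lipschitz constant for $g$ in $x$. Take $\mathcal B=C[x_-,1]$, and let $Y$ consist of the nonincreasing $\sigma$-Lipschitz functions $y$ with $y(x_-)\ge0$. Set
$$F(x,y)=y(\max\{x,x_-\})+\sigma(x_--x)^+,\qquad u(t)=g(\theta\cdot t,\cdot).$$
Conditions (F1)–(F3) hold. Trajectories starting in $[x_-,1)$ stay there, so they solve the given equation.

For Lipschitz $\phi$, the quantity $\phi(u_t)$ is a continuous function on $\Theta$ evaluated at $\theta\cdot t$. By unique ergodicity, its time averages converge to a constant uniformly in $\theta$. Thus $M(\phi_L)$ and $K$ are independent of $\theta$, and (11) holds uniformly in $(\theta,\xi)$. ∎

## 5. Proof of Theorem B and its corollary

**The inequality.** We may assume $r=\rho(\tilde u)-\rho(u)>0$. Start both trajectories from $0$ at time $0$. Put $n=\tilde N(T)-N(T)-1$, so that $n/T\to r$.

For large $T$, Lemma 1 gives $n$ nonoverlapping intervals $I_j\subset[0,T]$ satisfying (5). By Hölder's inequality,
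$$\|h\|_{L^p(I_j)}\ge1/E(|I_j|).$$

If $p=\infty$, the shortest interval gives $[h]_\infty\ge1/E(T/n)$.

Now let $p<\infty$. The function $\log E$ is increasing and concave: its derivative is $\sigma/(1-e^{-q\sigma T})$ if $q<\infty$, and $\sigma$ if $q=\infty$. Thus $E^{-p}$ is decreasing and convex, and Jensen's inequality gives
$$\frac1T\int_0^Th^p\ge\frac nT\,E(T/n)^{-p}.$$

In both cases, letting $T\to\infty$ yields $[h]_p\ge c_p(r)$. This is the required inequality.

**Sharpness.** In (1), the constant input $\sigma$ produces no spikes. In general, until its first spike, the trajectory from $(t,0)$ satisfies
$$e^{\sigma a}\big(x(t+a)-1\big)=A(t,a)-1,\qquad A(t,a):=\int_0^a\big(f(t+v)-\sigma\big)e^{\sigma v}\,dv. \tag{12}$$

Fix $r>0$ and a positive continuous probability density $\lambda$ on $[0,1/r]$. Let $h=\lambda(t)e^{-\sigma t}$ on $[0,1/r)$, extended periodically. By (12), for $f=\sigma+h$ the trajectory from $(0,0)$ spikes exactly at the times $k/r$, $k\ge1$. Hence $\rho(\sigma+h)-\rho(\sigma)=r$.

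For $p>1$, take $\lambda(t)=e^{q\sigma t}/E(1/r)^q$. Then $\|h\|_{L^p(0,1/r)}=1/E(1/r)$. So $[h]_p=c_p(r)$, and equality holds in Theorem B.

For $p=1$, as $\lambda$ varies,
$$[h]_1=r\int_0^{1/r}\lambda(t)e^{-\sigma t}\,dt\quad\text{takes every value in }(re^{-\sigma/r},\,r). \tag{13}$$
The left endpoint is $c_1(r)$. So every $r<\omega_1(\delta)$ is attained with $[h]_1\le\delta$. ∎

**Proof of the Corollary.** The upper bound is Theorem B with $p=1$, applied to $f$ and the constant input $\sigma$. For the lower bound, start from $(0,0)$ and use $x<1$:
$$N(T)=\int_0^Tf-\sigma\int_0^Tx-x(T)\ge\int_0^Tf-\sigma T-1.$$
Finally, $r$ lies strictly between the two bounds exactly when $re^{-\sigma/r}<m-\sigma<r$. In that case (13) supplies the input. ∎

## 6. Proofs of Theorems C and D

Under (U), $V$ is bounded and uniformly continuous, because
$$\|V\|_\infty\le(1-e^{-\sigma})^{-1}\sup_s\int_s^{s+1}|f|,\qquad V'=f-\sigma V.$$
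If $f$ is Stepanov a.p., approximation by trigonometric polynomials shows that (U) holds and that $V$ is Bohr a.p. We assume (U) throughout this section.

For a bounded continuous function $Z$, put
$$G_Z(t)=e^{\sigma t}(Z(t)-1),\qquad H_Z(t)=e^{\sigma t}Z(t)=G_Z(t)+e^{\sigma t},$$
$$\Phi_Z(t)=\inf\{r>t:G_Z(r)\ge H_Z(t)\},\qquad \Psi_Z(t)=\Phi_Z(t)-t.$$
The function $\Psi_Z$ is lower semicontinuous, hence measurable. Write $G=G_V$ and $H=H_V$, so that $G'=(f-\sigma)e^{\sigma t}$ and $H'=fe^{\sigma t}$.

Until its first spike, the trajectory from $(t,0)$ is
$$x(r)=V(r)-e^{-\sigma(r-t)}V(t). \tag{14}$$
Hence $\Phi=\Phi_V$, and $G(\Phi(t))=H(t)$ whenever $\Phi(t)<\infty$.

### Step 1. The firing criterion

Suppose that $V$ is Bohr a.p. and $\sup V>1$. For some $\eta>0$ the set $\{V>1+\eta\}$ is relatively dense. The last term of (14) has modulus less than $\eta$ once $r-t$ exceeds a fixed constant. Therefore $\Psi$ is bounded.

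Now let $f$ be Stepanov a.p. If $\Psi$ is bounded, then it is finite and $\rho(f)\ge1/\sup\Psi>0$. Either of these two conclusions implies that all $t_n=\Phi^n(0)$ are finite. In that case
$$G(t_{n+1})=G(t_n)+e^{\sigma t_n}\ge G(t_n)+1 .$$
So $G>0$ somewhere, that is, $\sup V>1$. This proves C(a).

### Step 2. Sufficiency of (P)

Assume (P). By Lebesgue differentiation, $f\ge\sigma$ a.e. Hence the function $A$ of (12) satisfies
$$A(t,a+\delta)-A(t,a)\ge\gamma(\delta)\qquad(a\ge0).$$
Thus $\Psi(t)$ is the unique $a>0$ with $A(t,a)=1$, and $\Psi\le R:=\lceil1/\gamma(1)\rceil$.

Let $0<\delta\le1$, and suppose that $\tau$ satisfies
$$\sup_t\ \sup_{0\le a\le R+1}|A(t+\tau,a)-A(t,a)|<\gamma(\delta). \tag{15}$$
Then $A(t+\tau,\Psi(t)+\delta)>1$, so $\Psi(t+\tau)\le\Psi(t)+\delta$. By symmetry, $\|\Psi_\tau-\Psi\|_\infty\le\delta$.

If $V$ is Bohr a.p., then (15) holds for all small $\tau$ and for a relatively dense set of $\tau$, because
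$$A(t,a)=e^{\sigma a}(V(t+a)-1)-(V(t)-1).$$
If $\sigma=0$ and $f$ is Stepanov a.p., the same follows directly from the definition of $A$. In both cases $\Psi$ is Bohr a.p.

### Step 3. Necessity of (P)

Suppose that $\Psi$ is bounded and uniformly continuous, as it is when it is Bohr a.p. Then $\Phi$ is continuous and onto. Every $r$ is therefore of the form $\Phi(t)$, and so $G<G(r)$ on some interval $[t,r)$.

It follows that $G$ is strictly increasing. Indeed, suppose $a<a'$ and $G(a)\ge G(a')$. Then the minimum of $G$ on $[a,a']$ is attained at some $r>a$, which contradicts the preceding observation. Consequently $f\ge\sigma$ a.e., and $H$ and $\Phi$ are strictly increasing.

Given $\delta>0$, choose $\eta>0$ such that $|t-t'|<\eta$ implies $|\Phi(t)-\Phi(t')|<\delta$. For any $a$, write $a=\Phi(t)$ and $a+\delta=\Phi(t')$. Then $t'\ge t+\eta$, and
$$e^{\sigma(a+\delta)}\int_a^{a+\delta}(f-\sigma)\ge G(a+\delta)-G(a)=H(t')-H(t)\ge e^{\sigma t}(e^{\sigma\eta}-1).$$
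Since $a-t\le\sup\Psi$, this gives
$$\gamma(\delta)\ge e^{-\sigma(\delta+\sup\Psi)}(e^{\sigma\eta}-1)>0 .$$
Steps 2 and 3 prove C(b).

### Step 4. Continuity on the hull

Give $C(\mathbb R)$ and $L^1_{\rm loc}(\mathbb R)$ their usual Fréchet metrics. Let $X$ be the closure of $\{V_\tau\}$ in $C(\mathbb R)$. It is compact by the Arzelà–Ascoli theorem. With $e^{-\infty}=0$, define
$$J:X\to L^1_{\rm loc}(\mathbb R),\qquad J(Z)=e^{-\Psi_Z}.$$
Then $J(V_\tau)=(e^{-\Psi})_\tau$.

A function $g$ is Bohr a.p. exactly when $\tau\mapsto g_\tau$ is a Bohr a.p. map into $C(\mathbb R)$. It is Stepanov a.p. exactly when this is a Bohr a.p. map into $L^1_{\rm loc}$. Uniformly continuous maps preserve Bohr almost periodicity. Since $X$ is compact, we obtain two facts:

1. If $J$ is continuous and $V$ is Bohr a.p., then $e^{-\Psi}$ is Stepanov a.p.
2. If $J$ is continuous and injective and $e^{-\Psi}$ is Stepanov a.p., then $V$ is Bohr a.p.

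**Lemma 3.** *If every level set of $H_Z$ has measure zero, then $J$ is continuous at $Z$.*

*Proof.* Let $\Phi_Z^+(t)=\inf\{r>t:G_Z(r)>H_Z(t)\}$, and let $Z_n\to Z$ in $X$.

If $t<r<\Phi_Z(t)$, then $\max_{[t,r]}G_Z<H_Z(t)$. If $r>\Phi_Z^+(t)$, then $\max_{[t,r]}G_Z>H_Z(t)$. Both strict inequalities persist for $Z_n$ when $n$ is large. Hence
$$\Phi_Z(t)\le\liminf\Phi_{Z_n}(t)\le\limsup\Phi_{Z_n}(t)\le\Phi_Z^+(t).$$

If $\Phi_Z(t)<\Phi_Z^+(t)$, then $G_Z$ has a local maximum at $\Phi_Z(t)$, with value $H_Z(t)$. A function has only countably many local maximum values, since each is its maximum over some interval with rational endpoints. By hypothesis, such $t$ therefore form a null set. So $\Phi_{Z_n}\to\Phi_Z$ a.e., and bounded convergence finishes the proof. ∎

To prove C(c), let $Z=\lim V_{\tau_n}\in X$. The translates of a Stepanov a.p. function are relatively compact in $L^1_{\rm loc}$, so we may assume $f_{\tau_n}\to g$. Passing to the limit in
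$$H_{V_{\tau_n}}(a')-H_{V_{\tau_n}}(a)=\int_a^{a'}f_{\tau_n}(t)e^{\sigma t}\,dt$$
shows that $H_Z$ is locally absolutely continuous, with $H_Z'=ge^{\sigma t}\ne0$ a.e. The derivative of such a function vanishes a.e. on each of its level sets. So all level sets of $H_Z$ are null.

By Lemma 3 and fact 1, $e^{-\Psi}$ is Stepanov a.p. Since $\Psi$ is bounded by Step 1, it is Stepanov a.p. too. This completes the proof of Theorem C. ∎

### Step 5. The firing map determines the potential

Assume $f\ge\sigma$ a.e. For every $Z\in X$, the function $G_Z$ is nondecreasing and tends to $0$ at $-\infty$. Hence $H_Z$ is an increasing homeomorphism from $\mathbb R$ onto $(0,\infty)$. By Lemma 3, $J$ is continuous. Moreover,
$$\{t:\Phi_Z(t)\le r\}=\{t:H_Z(t)\le G_Z(r)\}. \tag{16}$$
This set is empty if $G_Z(r)=0$. Otherwise it is $(-\infty,t_0]$, where $t_0<r$ and $H_Z(t_0)=G_Z(r)$.

We claim that $J$ is injective. Suppose $J(Z)=J(\tilde Z)$, and put
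$$\Delta=G_Z-G_{\tilde Z}=H_Z-H_{\tilde Z}.$$
Suppose that $\Delta$ takes a value $c\ne0$. Since $\Delta$ is continuous and tends to $0$ at $-\infty$, there is a least $r$ with $\Delta(r)=c$.

For this $r$, the sets (16) for $Z$ and $\tilde Z$ agree up to a null set, and at least one of them is nonempty. So both equal the same half-line $(-\infty,t_0]$. Then $t_0<r$ and
$$\Delta(t_0)=H_Z(t_0)-H_{\tilde Z}(t_0)=G_Z(r)-G_{\tilde Z}(r)=c .$$
This contradicts the choice of $r$. Thus $Z=\tilde Z$.

We now prove D(b).

* If $\Psi$ is $\mu$-a.p., then $e^{-\Psi}$ is bounded and $\mu$-a.p., hence Stepanov a.p. By fact 2, $V$ is Bohr a.p.
* Suppose $V$ is Bohr a.p. The hypotheses on $f$ give $\sup V>1$, so $\Psi$ is bounded by Step 1. By fact 1, $\Psi$ is Stepanov a.p.
* Every Stepanov a.p. function is $\mu$-a.p., by Chebyshev's inequality.

For D(a), sufficiency is Step 2. Conversely, if $\Psi$ is Bohr a.p., then Step 3 gives (P). So D(b) applies, and $V$ is Bohr a.p. ∎

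## 7. Hypotheses that cannot be dropped

For $k\ge1$, let $S_k$ be the set of integers whose residue modulo $100^k$ lies in $[10^k,2\cdot10^k)$. Put
$$S=\bigcup_kS_k,\qquad \varepsilon_n=\sum_k3^{-k}\mathbf 1_{S_k}(n)\in[0,\tfrac12].$$
The sequence $(\varepsilon_n)$ is a uniform limit of periodic sequences, and it is positive exactly on $S$.

The set $S$ has no density. Its proportion in $[0,2\cdot10^j)$ is at least $1/2$. Its proportion in $[0,10^j)$ is at most $\sum_{k<j}(10^{k-j}+10^{-k})\le2/9$.

Fix a smooth function $\beta$ of integral $1$ that is positive on $(0,1/5)$ and zero elsewhere. Put $\beta_j(t)=\beta(t-j/5)$.

**Example 1: the leak must be monotone in Theorem A.** Consider $\dot x=f(t)-a(t)x$, where for $n\in\mathbb Z$ and $0\le t\le1$,
$$f(n+t)=(1-\varepsilon_n)\beta_0(t)+\tfrac14\beta_2(t),$$
$$a(n+t)=(\log2)\beta_1(t)-(\log8)\beta_3(t)+\Lambda\beta_4(t).$$
Here $f\ge0$ is smooth and Bohr a.p. The coefficient $a$ is smooth and periodic, and its mean can be made arbitrarily large by the choice of $\Lambda$. On the hull of $(f,a)$, all hypotheses of Theorem A(b) hold with $x_-=0$, except monotonicity in $x$.

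Suppose $x(n)=0$.

* If $n\notin S$, there is a spike at $n+1/5$, and $x(n+3/5)=1/4$.
* If $n\in S$, there is no spike up to $n+3/5$, and $x(n+3/5)\in[1/2,3/4)$.

In both cases there is exactly one further spike in $(n+3/5,n+4/5)$, after which $x=0$ until time $n+1$. Starting from $x(0)=0$, we get $N(n)=2n-|S\cap[0,n)|$. So the firing rate does not exist.

**Example 2: the displacement need not be Besicovitch a.p.** Choose $c>0$ so that the solution of $\dot z=-\sigma z+c\beta_1$, $z(0)=0$, has maximum exactly $1$. In (1), take the smooth Bohr a.p. input
$$f(n+t)=c(1-\varepsilon_n)\beta_1(t)+2c\beta_4(t)\qquad(0\le t\le1).$$
Trajectories starting from $0$ stay nonnegative, so each full pulse $2c\beta_4$ causes a spike. Hence $\Psi\le2$.

For $t\in[n,n+1/5]$, we have $\Psi(t)\le2/5$ if $n\notin S$, and $\Psi(t)\ge3/5$ if $n\in S$. Let $\chi$ be a Lipschitz function equal to $0$ on $(-\infty,2/5]$ and to $1$ on $[3/5,\infty)$.

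If $\Psi$ were Besicovitch a.p., then so would be $\chi(\Psi(t))\,\beta(t-\lfloor t\rfloor)$. But the integral of this function over $[n,n+1]$ is $\mathbf 1_S(n)$, so it has no mean.

Thus the nonvanishing hypothesis in C(c) cannot be omitted. The firing rate still exists here by Theorem A, although $\Psi$ lies in none of the almost periodic classes above.

**Example 3: Theorem A does not extend to all $\mu$-a.p. inputs.** By [KNS, Example 3.3], there is a continuous $\mu$-a.p. function $g\ge0$ whose averages over $[0,T]$ have lower limit at most $2/3$ and upper limit at least $1$. Take $f=\Lambda g$ in (1), with $\Lambda>3\sigma$ and $x(0)=0$. Then $0\le x<1$, and so
$$\int_0^Tf-\sigma T-1\le N(T)\le\int_0^Tf .$$
Therefore $\liminf N(T)/T\le2\Lambda/3<\Lambda-\sigma\le\limsup N(T)/T$.
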